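# Convex Markov chains without differentiability, continuity or bounded rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nendel characterized the convex Markov semigroups on a finite state space that are differentiable at time zero. We show that, on any measurable state space with measurable singletons, differentiability follows from strong continuity. On a finite state space we classify all convex Markov semigroups, with no continuity or measurability assumption, by reflected differential equations. On a countable state space we allow unbounded rates and give a necessary and sufficient condition for well-posedness.

## 1. Setting and known results

Let $(E,\Sigma)$ be a measurable space with measurable singletons. Let $\mathcal B$ be the space of bounded measurable real functions with the supremum norm, and $\mathcal B_r$ its closed ball of radius $r$. Order and convexity are pointwise.

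A *convex kernel* is a convex monotone map that preserves constants. Its domain is always a convex set $D$ with $0\in D=D+\mathbb R$. A *convex Markov semigroup* on $D$ is a family $(S(t))_{t\ge0}$ of convex kernels $D\to D$ with $S(0)=I$ and $S(s+t)=S(s)S(t)$. No regularity in $t$ is assumed. We call $S$ *continuous* if $\|S(t)u-u\|\to0$ as $t\downarrow0$ for each $u$.

A *convex Q-operator* is a convex map $Q:\mathcal B\to\mathbb R^E$ that vanishes on constants and satisfies $Qu(x)\le0$ whenever $u(x)=\sup u$. A map $F$ is *regular* if $Fu_n\to Fu$ pointwise whenever $u_n\to u$ boundedly and pointwise.

Following [N1], a *convex Markov chain* is an $E$-valued process $X$ together with functionals
$$\mathcal E_x=\sup_{P\in\mathcal P_x}\big(\mathbb E_P-\alpha_x(P)\big),\qquad \inf\alpha_x=0,$$
where $\mathcal P_x$ is a set of probability measures. It is required that $S(t)u(x):=\mathcal E_xu(X_t)$ maps $\mathcal B$ to $\mathcal B$, that $S(0)=I$, and that
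$$\mathcal E_xf(Y,X_{s+t})=\mathcal E_x\big[(S(t)f(Y,\cdot))(X_s)\big]$$
for bounded measurable $f$ and $Y=(X_{t_1},\dots,X_{t_n})$ with all $t_i\le s$. The *transition semigroup* $S$ is then a convex Markov semigroup.

The best previous characterizations that I know are the following.

* **Nendel [N1].** For finite $E$, the convex Q-operators are exactly the generators of those convex Markov semigroups, or chains, that are differentiable at $t=0$ on all of $\mathcal B$. They are penalized suprema of rate matrices. The semigroup solves $u'=Qu$ and is a semigroup envelope.
* **Erreygers [E].** For countable $E$, the sublinear Markov semigroups that are continuous in operator norm are exactly the exponentials of bounded sublinear Q-operators.

Countable-state chains are constructed from families of linear chains in [N2]. The papers [DKN2, BDKN] prove that convex semigroups are determined by their generators on suitable domains.

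In the linear theory, strong continuity on $\ell^\infty$ implies norm continuity [KR, L]. Semigroups of finite stochastic matrices are automatically continuous for $t>0$ ([D]; see [G] for positive semigroups). Non-explosion is characterized by the Feller–Reuter criterion [R]. Theorems A, B and C below are the convex counterparts of these three facts.

## 2. New results

### Arbitrary state spaces

**Theorem A.**

1. Every convex Q-operator with $Q(\mathcal B)\subset\mathcal B$ is Lipschitz on bounded sets. The equation $u'=Qu$ has unique global $C^1$ solutions, and they form a continuous convex Markov semigroup $e^{tQ}$.
2. A convex Markov semigroup $S$ on $\mathcal B$ is of this form if and only if
$$\lim_{t\downarrow0}\ \sup_{x\notin A}S(t)(\lambda1_A)(x)=0\qquad\text{for each }A\in\Sigma,\ \lambda>0.\tag{C}$$
In particular, every continuous $S$ is of this form. In that case $(S(h)-I)/h\to Q$ uniformly on bounded sets.
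3. A map $Q:\mathcal B\to\mathbb R^E$ is a convex Q-operator if and only if
$$Qu(x)=\sup_{(\nu,c)\in\mathcal R_x}\Big(\int(u-u(x))\,d\nu-c\Big),$$
where the $\nu$ are finite, nonnegative and finitely additive, and $\min_{\mathcal R_x}c=0$. If $Q$ is regular, the $\nu$ can be taken countably additive.
4. If $E$ is standard Borel and $Q$ in (1) is regular, then $e^{tQ}$ is the transition semigroup of a convex Markov chain.

Parts (1) and (2) are the new content; (3) and (4) follow by known methods. Compared with [N1], the state space is arbitrary and differentiability is a conclusion. Compared with [E], sublinearity is weakened to convexity, norm continuity is weakened to (C), and boundedness of $Q$ is a conclusion.

### Finite state spaces, with no assumptions

For $D\subset\mathcal B$, call $F:D\to\mathbb R^E$ *cooperative* if $Fu(x)\le Fv(x)$ whenever $u-v$ attains its supremum at $x$. This implies $F(u+c)=Fu$ for constants $c$.

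A *constraint set* is a closed convex set $L\subset\mathbb R^m$ with nonempty interior $L^\circ$, such that $0\in L=L+\mathbb R$ and $u\wedge v\in L$ for all $u,v\in L$. For convex $G:L^\circ\to\mathbb R^m$ put
$$\bar G(u)=\lim_{\varepsilon\downarrow0}G((1-\varepsilon)u+\varepsilon z)\in(-\infty,\infty]^m\qquad(u\in L).$$
This does not depend on $z\in L^\circ$. A *rate field* on $L$ is a convex cooperative $G:L^\circ\to\mathbb R^m$ such that, with $Z=\{i:\bar G_i(0)=0\}$,
$$\bar G(0)\le0,\qquad Z\neq\emptyset,\qquad\min_iu_i=\min_{i\in Z}u_i\quad\text{for all }u\in L.\tag{N}$$
The rate fields on $L=\mathbb R^m$ are exactly the convex Q-operators.

Let $\operatorname{Tan}(u)$ be the closure of $\bigcup_{\lambda>0}\lambda(L-u)$. When $\bar G(u)$ is finite, define the *reflected velocity*
$$\Gamma(u)=\text{the least element of }\{w\in\operatorname{Tan}(u):w\ge\bar G(u)\}.$$
Its existence is checked in Section 5.

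**Theorem B.**

1. The convex Markov semigroups on $\mathbb R^d$ are exactly the families with $S(0)=I$ and
$$S(t)=\iota\,T(t)\,\pi\qquad(t>0).$$
Here $L\subset\mathbb R^m$ is a constraint set with $m\le d$, the maps $\pi:\mathbb R^d\to L$ and $\iota:L\to\mathbb R^d$ are convex kernels with $\pi\iota=I$, and $T$ is a continuous convex Markov semigroup on $L$. These data are unique up to a permutation of the $m$ coordinates.
2. For every continuous convex Markov semigroup $T$ on $L$, the limit $G=\lim_{h\downarrow0}(T(h)-I)/h$ exists on $L^\circ$. The map $T\mapsto G$ is a bijection onto the rate fields on $L$, with inverse
$$T(t)u=\inf\{v(t):v\in C^1([0,t];L^\circ),\ v'\ge Gv,\ v(0)\ge u\}.\tag{P}$$
3. The orbit $y(t)=T(t)u$ is the unique continuous curve in $L$ starting at $u$ such that, for every $t>0$, $\bar G(y(t))$ is finite and $\frac{d^+}{dt}y(t)=\Gamma(y(t))$. Every orbit of $S$ is locally Lipschitz and right differentiable on $(0,\infty)$.
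4. $S=e^{tQ}$ for a convex Q-operator $Q$ if and only if $S(t)$ is injective for some $t>0$.

By Lemma 4 below, this classifies the transition semigroups of all finite-state convex Markov chains. The class in [N1] is the case $L=\mathbb R^d$, $\pi=\iota=I$.

### Unbounded rates

Let $E$ be countable and let $Q$ be a regular convex Q-operator. The functions $Qu$ may be unbounded. A *solution* on $[0,\tau]$ is a bounded function $v(t,x)$, of class $C^1$ in $t$, with $\partial_tv=Qv$ pointwise.

**Theorem C.** The following are equivalent.

* (R) The only $w\in\mathcal B$ with $w\ge0$ and $Qw\ge w$ is $w=0$.
* (U) For every $u\in\mathcal B$ and $\tau>0$ there is exactly one solution on $[0,\tau]$ with $v(0)=u$.

In this case the solutions form a regular convex Markov semigroup $S$, which is the transition semigroup of a convex Markov chain. It is the only convex Markov semigroup with $(S(h)u-u)/h\to Qu$ pointwise for all $u\in\mathcal B$.

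## 3. Tools

For a convex kernel $K$ and $0<\varepsilon<1$,
$$K(u+c)\le K\big((1-\varepsilon)u+c+\varepsilon\|u\|\big)\le(1-\varepsilon)Ku+c+\varepsilon\|u\|.$$
Letting $\varepsilon\to0$ and using both $c$ and $-c$ gives $K(u+c)=Ku+c$. Hence $K$ is 1-Lipschitz. For a self-map $K$, it also follows that $K-I$ is cooperative. In particular, $K-I$ is a convex Q-operator if $K:\mathcal B\to\mathcal B$.

Every convex Q-operator is cooperative. Indeed, if $w$ attains its supremum at $x$, then
$$Q(v+w)(x)\le(1-\varepsilon)Q\big(\tfrac v{1-\varepsilon}\big)(x)+\varepsilon Q\big(\tfrac w\varepsilon\big)(x).$$
The last term is nonpositive. The first tends to $Qv(x)$, since convex functions on a line are continuous.

Write $\chi_x=1_{E\setminus\{x\}}$. Cooperativity and $Qu\ge-Q(-u)$ give
$$|Qu(x)|\le Q(2r\chi_x)(x)\qquad(u\in\mathcal B_r).\tag{3.1}$$

We also use a standard fact: a convex function with $|f|\le M$ on a ball of radius $\rho+\delta$ is $2M/\delta$-Lipschitz on the concentric ball of radius $\rho$.

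The first lemma is a convex uniform boundedness principle. Its proof adapts the splitting argument behind Rosenthal's lemma [Ro].

**Lemma 1.** Let $Q_n$ be convex Q-operators, let $x_n\in E$, and put $\varphi_n(u)=Q_nu(x_n)$. Suppose $1_{E\setminus A}(x_n)\varphi_n(\lambda1_A)\to0$ for all $A\in\Sigma$ and $\lambda>0$. Then $\varphi_n(\lambda\chi_{x_n})\to0$ for all $\lambda>0$.

*Proof.* These numbers are nonnegative by (3.1). If the claim fails, pass to a subsequence with $\varphi_n(\lambda\chi_{x_n})\ge\delta>0$. By hypothesis no point occurs infinitely often among the $x_n$, so we may assume that they are distinct.

Split the indices into infinitely many infinite sets $M_j$, and put $Y_j=\{x_n:n\in M_j\}$. Choose $n_j\in M_j$ with $\varphi_{n_j}(2\lambda1_{E\setminus Y_j})<\delta$. Let $Y=\{x_{n_j}:j\ge1\}$. For large $j$ we also have $\varphi_{n_j}(2\lambda1_{E\setminus Y})<\delta$.

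Since $Y\cap Y_j=\{x_{n_j}\}$,
$$\lambda\chi_{x_{n_j}}\le\lambda1_{E\setminus Y_j}+\lambda1_{E\setminus Y},$$
with equality at $x_{n_j}$. Cooperativity and convexity give $\varphi_{n_j}(\lambda\chi_{x_{n_j}})<\delta$, a contradiction. ∎

The next proof uses a telescoping argument familiar from semigroups of holomorphic maps [RS].

**Lemma 2.** Let $T$ be a convex Markov semigroup on $D$. Suppose $T(t)\to I$ uniformly on a closed ball of radius $3r$ contained in $D$. Then $(T(h)-I)/h$ converges uniformly on the concentric ball of radius $r$.

*Proof.* Put $F_t=T(t)-I$. Let $\omega(t)$ be the supremum of $\|F_s\|$ over the large ball and $s\le t$. For $s\le t$, the convex map $F_s$ is Lipschitz on the ball of radius $2r$ with constant $\varepsilon(t)=2\omega(t)/r$. Fix $\tau>0$ with $\varepsilon(\tau)\le\frac12$.

Let $u$ be in the small ball, $0<h\le t\le\tau$ and $n=\lfloor t/h\rfloor$. Summing
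$$T((k+1)h)u-T(kh)u-F_hu=F_{kh}T(h)u-F_{kh}u$$
over $0\le k<n$ gives
$$\|F_{nh}u-nF_hu\|\le n\varepsilon(t)\|F_hu\|.$$
Taking $t=\tau$ shows $\|F_hu\|\le Mh$, with $M=4\omega(\tau)/\tau$. For general $t$ we have $\|F_tu-F_{nh}u\|\le\|F_{t-nh}u\|\le Mh$. Therefore
$$\|F_tu/t-F_hu/h\|\le M\varepsilon(t)+2Mh/t.$$
Since $\varepsilon(t)\to0$, the quotients are uniformly Cauchy. ∎

**Lemma 3.** Let $F:\mathcal B\to\mathcal B$ be convex, cooperative and Lipschitz on bounded sets. Then $u'=Fu$ has a global flow $e^{tF}$ of convex monotone maps that commute with adding constants. Moreover:

* $e^{tF}$ is increasing in $F$;
* $F0\le0$ implies $e^{tF}0\le0$;
* $e^{tF}$ is regular if $F$ is.

*Proof.* Let $\kappa$ be a Lipschitz constant of $F$ on $\mathcal B_r$. For $u\le v$ in $\mathcal B_r$, let $\tilde u$ be $u$ with its value at $x$ replaced by $v(x)$. Then
$$Fv(x)\ge F\tilde u(x)\ge Fu(x)-\kappa(v(x)-u(x)).$$
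So $J_h=I+hF$ is monotone on $\mathcal B_r$ when $h\kappa\le1$. Comparison with constants gives $\|J_hu\|\le\|u\|+h\|F0\|$.

For $r=\rho+t\|F0\|$ and large $n$, the iterates $J_{t/n}^k$, $k\le n$, therefore map $\mathcal B_\rho$ into $\mathcal B_r$. There $F$ is bounded and Lipschitz. By the usual Gronwall estimate, the Euler polygons converge to the unique solution, uniformly over initial values in $\mathcal B_\rho$. All the stated properties hold for the iterates by induction, and they pass to the limit. ∎

The last tool is the Kolmogorov-type construction of [DKN1].

**Lemma 4.** If $E$ is standard Borel, every convex Markov semigroup of regular kernels on $\mathcal B$ is the transition semigroup of a convex Markov chain.

*Proof.* For bounded measurable $f$ on $E^n\times E$, the function $(y,x)\mapsto(S(t)f(y,\cdot))(x)$ is measurable. This is clear for $f=\sum_k1_{A_k}(y)g_k(z)$ with a finite measurable partition $(A_k)$. By regularity the property survives bounded pointwise limits, so it holds for all $f$.

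Let $X$ be the coordinate process on $E^{[0,\infty)}$. For $0=t_0<\dots<t_n$, define $\mathcal E_xf(X_{t_0},\dots,X_{t_n})$ by applying $S(t_n-t_{n-1})$ in the last variable and evaluating at the preceding one, repeating this backwards, and finally setting $X_0=x$. The semigroup law makes this independent of redundant times. We obtain a convex monotone functional on the bounded cylinder functions. It preserves constants, satisfies the Markov identity, and is regular for fixed times.

By Hahn–Banach, $\mathcal E_x$ has a subgradient $\ell$ at each cylinder function. Each such $\ell$ is positive, satisfies $\ell(1)=1$, and has finite penalty $\alpha(\ell)=\sup(\ell-\mathcal E_x)$. For cylinder sets $A_k\downarrow\emptyset$ with fixed times,
$$\limsup_k\lambda\ell(1_{A_k})\le\lim_k\mathcal E_x(\lambda1_{A_k})+\alpha(\ell)=\alpha(\ell)\qquad(\lambda>0).$$
So the marginals of $\ell$ are countably additive, and Kolmogorov's theorem extends $\ell$ to a probability measure $P_\ell$. The functional $\sup_\ell(\mathbb E_{P_\ell}-\alpha(\ell))$ is the required extension of $\mathcal E_x$. ∎

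## 4. Proof of Theorem A

**(1)** Suppose $Q(\lambda\chi_{x_n})(x_n)\ge n$ for some $\lambda>0$ and points $x_n$. Each function $Q(\lambda'1_A)$ is bounded, so Lemma 1 applies to $Q_n=Q/n$ and gives a contradiction. By (3.1), $Q$ is therefore bounded on bounded sets, and by convexity it is Lipschitz on them. Now apply Lemma 3.

**(2)** Necessity is clear. Assume (C). Apply Lemma 1 to $Q_n=S(t_n)-I$, for arbitrary $t_n\to0$ and $x_n\in E$. Together with (3.1), this shows that $S(t)\to I$ uniformly on every ball.

By Lemma 2, $(S(h)-I)/h$ converges uniformly on bounded sets to a map $Q:\mathcal B\to\mathcal B$. As a limit of convex Q-operators, $Q$ is one. Each orbit of $S$ is continuous and has the continuous right derivative $QS(t)u$. Hence it is a $C^1$ solution, and $S(t)=e^{tQ}$.

**(3)** The formula clearly defines a convex Q-operator. Conversely, $\varphi=Q(\cdot)(x)$ is convex, and it is continuous by (3.1). So it has a subgradient $\ell$ at each $v\in\mathcal B$. If $w$ attains its supremum at $x$, then $\ell(w)\le\varphi(v+w)-\varphi(v)\le0$. Hence $\ell(1)=0$ and $\nu(A):=\ell(1_{A\setminus\{x\}})\ge0$, and $\ell(u)=\int(u-u(x))\,d\nu$.

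Take $c=\ell(v)-\varphi(v)$. Then $c\ge0$, with equality for $v=0$, and the formula follows. If $Q$ is regular, then $\lambda\nu(A)\le\varphi(\lambda1_{A\setminus\{x\}})+c$ gives countable additivity as in Lemma 4.

**(4)** Combine Lemmas 3 and 4. ∎

## 5. Proof of Theorem B

### Step 1. Idempotent kernels

*Every convex kernel $\Pi=\Pi^2$ on $\mathbb R^d$ factors as $\iota\pi$, with $L,\pi,\iota$ as in part (1).* This is essentially contained in the spectral theorem of Akian and Gaubert [AG]. We give a direct proof.

Let $K$ be the fixed-point set of $\Pi$, and let $D=\{u:\Pi u\le u\}$. The set $D$ is convex and $\wedge$-stable. Put
$$C=\{i:(\Pi u)_i=u_i\text{ for all }u\in D\}.$$
Averaging gives $z\in D$ with $(\Pi z)_i<z_i$ for all $i\notin C$.

For $u,v\in K$, let $v_\varepsilon=(1-\varepsilon)v+\varepsilon z$ and $a=\max(u-v_\varepsilon)$. Then $u=\Pi u\le\Pi v_\varepsilon+a$, while $\Pi v_\varepsilon<v_\varepsilon$ off $C$. So the maximum $a$ is attained on $C$. Letting $\varepsilon\to0$ yields
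$$\max_i(u_i-v_i)=\max_{i\in C}(u_i-v_i)\qquad(u,v\in K).\tag{5.1}$$

Call $i,j\in C$ equivalent if $u_i=u_j$ for all $u\in K$. Let $\rho:\mathbb R^d\to\mathbb R^m$ be restriction to a set of representatives. By (5.1), $\rho$ is an isometric order isomorphism from $K$ onto the closed set $L=\rho K$. Since $\rho\Pi=\rho$ on $D$, we have $L=\rho D$. Hence $L$ is convex and $\wedge$-stable, and clearly $0\in L=L+\mathbb R$.

Put $\pi=\rho\Pi$ and $\iota=(\rho|_K)^{-1}$. The map $\iota$ is convex, because for $u,v\in K$ and $w=\theta u+(1-\theta)v$ we have $\iota\rho w=\Pi w\le w$.

It remains to show $L^\circ\ne\emptyset$. Let $p$ be a relative interior point of $L$. The identity $(p+v)\wedge(p+w)=p+v\wedge w$ shows that $\operatorname{span}L$ is a vector sublattice. It contains the constants and separates coordinates, so it is $\mathbb R^m$.

### Step 2. Isomorphisms

*If $A:L\to L'$ is a bijection of constraint sets, and $A$ and $A^{-1}$ are convex kernels, then $A$ is a coordinate permutation.*

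Convexity of $A^{-1}$ and monotonicity of $A$ make $A$ concave. Thus $A$ is affine and fixes $0$, so it extends to a linear bijection. This matrix and its inverse are nonnegative and preserve $1$. Hence it is a permutation matrix.

### Step 3. Parts (1) and (4)

We use a divisible group of limit points, as Glück [G] does in the linear case.

By Arzelà–Ascoli, the convex kernels on $\mathbb R^d$ form a compact metrizable space under locally uniform convergence. Composition is continuous. Let $H$ be the set of limits of sequences $S(t_n)$ with $0<t_n\to0$. It is a nonempty commutative semigroup.

Let $U=\lim S(t_n)$ and $V=\lim S(s_n)$. Passing to subsequences, we may assume $s_n<t_n$ and $S(t_n-s_n)\to W$. Then $W\in H$ and $U=VW$. Hence $H$ is a group. Its identity $\Pi$ is idempotent, so $\Pi=\iota\pi$ by Step 1.

Since $U=\Pi U\Pi$, the map $U\mapsto\pi U\iota$ is an injective homomorphism. By Step 2 its values are permutations, so $H$ is finite. If $U=\lim S(t_n)$ and $V$ is a limit point of $S(t_n/|H|)$, then $U=V^{|H|}=\Pi$. Thus $H=\{\Pi\}$, which means $S(t)\to\Pi$ as $t\downarrow0$.

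For $t>0$, let $h\downarrow0$ along a subsequence in $S(t)=S(h)S(t-h)$. This gives $S(t)=\Pi W$ for some kernel $W$. As $\Pi$ commutes with $S(t)$, we get $S(t)=\Pi S(t)=S(t)\Pi$. Therefore $T(t)=\pi S(t)\iota$ is a continuous convex Markov semigroup on $L$, and $S(t)=\iota T(t)\pi$. The converse in (1) is immediate.

For two such representations, $\iota\pi=S(0+)=\iota'\pi'$. So $\pi'\iota$ has inverse $\pi\iota'$, and it is a permutation by Step 2. It carries the first set of data to the second.

If some $S(t)$, $t>0$, is injective, then $S(t)\Pi=S(t)$ forces $\Pi=I$, and Theorem A applies. Conversely, flows of locally Lipschitz fields are injective. This proves (4).

### Step 4. Preliminaries on $L$ and $G$

A nonempty closed $\wedge$-stable set that is bounded below has a least element: minimize the sum of the coordinates. The cone $\operatorname{Tan}(u)$ is the closure of an increasing union of $\wedge$-stable sets, and it contains the constants. So $\Gamma$ is well defined. The same argument defines
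$$Ru=\min\{v\in L:v\ge u\}\qquad(u\in\mathbb R^m).$$
The map $R$ is a convex kernel with $R\ge I$, and $Ru=u$ exactly on $L$.

Let $G:L^\circ\to\mathbb R^m$ be convex and cooperative. Take a dense sequence $(z_k)$ in $L^\circ$. Choosing subgradients in each coordinate gives affine maps $\Lambda_k$ with $\Lambda_k\le G$ on $L^\circ$ and $\Lambda_kz_k=Gz_k$. They are cooperative, by the argument in Theorem A(3) applied to small $w$.

Subgradients are locally bounded, so $\sup_k\Lambda_k=G$ on $L^\circ$. The supremum is convex and lower semicontinuous, so on $L$ it equals its limits along segments from the interior. Thus
$$\bar G=\sup_k\Lambda_k\quad\text{on }L.\tag{5.2}$$

### Step 5. From $T$ to $G$, and formula (P)

Let $T$ be a continuous convex Markov semigroup on $L$. The maps $T(t)$ are 1-Lipschitz, so $T(t)\to I$ uniformly on compact sets. By Lemma 2, $(T(h)-I)/h$ converges locally uniformly on $L^\circ$ to a convex cooperative map $G$.

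If $v$ is admissible in (P), then $T(h)v(s)\le v(s+h)+o(h)$ uniformly in $s$. Iterating with $h=t/n$ gives $T(t)u\le T(t)v(0)\le v(t)$.

Conversely, put $y(s)=T(s)u$ and $y_\delta(s)=\delta^{-1}\int_s^{s+\delta}y$. Jensen's inequality gives $T(h)y_\delta(s)\le y_\delta(s+h)$. Fix $z\in L^\circ$ and set
$$v(s)=(1-\varepsilon)y_\delta(s)+\varepsilon\big(z+s\|Gz\|\big)+\eta,\qquad\eta=\|u-(1-\varepsilon)y_\delta(0)-\varepsilon z\|.$$
This is a $C^1$ curve in $L^\circ$ with $v(0)\ge u$. By convexity,
$$T(h)v(s)-v(s)\le(1-\varepsilon)\big(y_\delta(s+h)-y_\delta(s)\big)+\varepsilon(T(h)z-z).$$
Hence $Gv\le v'$. As $\varepsilon,\delta\to0$, we have $v\to y$ uniformly on $[0,t]$. This proves (P). In particular, $G$ determines $T$.

Since $v'\ge\Lambda_kv$, the same limit gives
$$y(t)-u\ge\int_0^t\Lambda_ky(s)\,ds\qquad\text{for all }k.\tag{5.3}$$
By (5.2),
$$\liminf_{t\downarrow0}\frac{T(t)u-u}t\ge\bar G(u).\tag{5.4}$$

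### Step 6. The derivative on the boundary

*If $u\in L$ and $\bar G(u)$ is finite, then $(T(t)u-u)/t\to\Gamma(u)$.*

Given $\eta>0$, choose $w=\lambda(p-u)$ with $\lambda>0$, $p\in L^\circ$ and $\|w-\Gamma(u)\|\le\eta$. The curve $v(s)=u+s(w+2\eta)$ lies in $L^\circ$ for small $s>0$, and $Gv(s)\to\bar G(u)\le w+\eta$. So $v'\ge Gv$ for small $s>0$.

By Step 5, $T(t-a)v(a)\le v(t)$ for small $0<a<t$. Letting $a\to0$ gives $T(t)u\le u+t(\Gamma(u)+3\eta)$. Together with (5.4), this shows that the quotients are bounded and that every cluster point lies between $\bar G(u)$ and $\Gamma(u)$. Every cluster point also lies in $\operatorname{Tan}(u)$, so it equals $\Gamma(u)$.

We can now verify (N). Since $T(t)0=0$, (5.4) gives $\bar G(0)\le0$, and then $\Gamma(0)=0$. Let $u\in L$ be nonnegative on $Z$. For small $\varepsilon>0$ we have $\varepsilon u\ge\bar G(0)$ and $\varepsilon u\in\operatorname{Tan}(0)$. Hence $\varepsilon u\ge\Gamma(0)=0$. Testing with $u=-1$ shows $Z\ne\emptyset$, and adding constants gives the last condition in (N). So $G$ is a rate field.

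### Step 7. From $G$ to $T$

Let $G$ be a rate field. We use the classical penalization method for obstacle problems. On $\mathbb R^m$ define
$$G^n=\max_{k\le n}\Lambda_k+n(R-I).$$
These maps are convex, cooperative, Lipschitz and increasing in $n$, and $G^n0\le\bar G(0)\le0$. By Lemma 3, $y_n(t)=e^{tG^n}u$ increases in $n$ and lies between $y_1(t)$ and $\|u\|$. Let $y(t)=T(t)u$ be the limit.

The maps $T(t)$ are convex, monotone and commute with adding constants. The semigroup law passes to the limit because all the maps are 1-Lipschitz. The integral equation for $y_n$ gives (5.3). It also shows that $n\int_0^t(Ry_n-y_n)\,ds$ is bounded in $n$. Hence $y(s)\in L$ for almost every $s$.

Let $u\in L^\circ$. By Dini's theorem, $G^n\to G$ uniformly on a ball around $u$. The $y_n$ stay in that ball for a time independent of $n$, so $y'=Gy$ near $t=0$. Thus $T$ has generator $G$ on $L^\circ$.

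By density, $T(t)u\to u$ for all $u\in L$. These orbits are therefore continuous, and so they remain in $L$ at all times.

Finally take $u=0$, so that $y\le0$. By (5.2) and (5.3), $y_i(t)=o(t)$ for $i\in Z$. By (N), $\|y(t)\|=o(t)$. Since $\|y(t)\|\le n\|y(t/n)\|$, we get $y=0$. So $T$ preserves constants, and part (2) is proved.

### Step 8. Part (3)

Let $y(t)=T(t)u$. This orbit is bounded. Applying (5.3) from each point $y(s)$ shows that $y(t)+ct$ is nondecreasing for some constant $c$. So $y$ has finite variation $V_t$ on $[0,t]$.

The function $s\mapsto\|y(s+h)-y(s)\|$ is nonincreasing. Hence
$$\lfloor t/h\rfloor\,\|y(t+h)-y(t)\|\le V_t.$$
For $t>0$, (5.4) now shows that $\bar G(y(t))$ is finite. By Step 6, the right derivative is $\Gamma(y(t))$. Its norm is nonincreasing in $t$, so $y$ is Lipschitz on every interval $[\delta,\infty)$ with $\delta>0$.

If $\tilde y$ is another such curve, Step 6 gives $\tilde y(t+h)=T(h)\tilde y(t)+o(h)$ for $t>0$. The continuous function $\|\tilde y-y\|$ then has nonpositive upper right derivative on $(0,\infty)$, so it vanishes.

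Lastly, $S(t)u=(\iota R)(T(t)\pi u)$. The map $\iota R$ is convex and Lipschitz on $\mathbb R^m$, so it has one-sided directional derivatives. Composition with it therefore preserves both local Lipschitz continuity and right differentiability. ∎

## 6. Proof of Theorem C

Choose finite sets $E_n\uparrow E$. Theorem A applies to $Q_n=1_{E_n}Q$.

**Existence.** Let $u_n\to u$ boundedly and pointwise. The functions $t\mapsto e^{tQ_n}u_n(x)$ are uniformly bounded. By (3.1) they are equi-Lipschitz for each $x$. So a subsequence converges for all $(t,x)$. By regularity and dominated convergence, the limit satisfies the integral equation, whose integrand is continuous in time. It is thus a solution starting at $u$, bounded by $\sup_n\|u_n\|$.

**Local comparison.** Let $v,w$ be bounded on $[0,\tau]\times E$ and $C^1$ in $t$. Suppose $\partial_tv\le Qv$ and $\partial_tw\ge Qw$ on $E_n$, and $v\le w$ both at $t=0$ and off $E_n$. Then $v\le w$.

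Otherwise, for some $\varepsilon>0$ there is a first time $t>0$ at which $\max_{E_n}(v-w)=\varepsilon(1+t)$, attained at some $x$. There $\partial_t(v-w)\ge\varepsilon$. But cooperativity gives $Qv(t)(x)\le Qw(t)(x)$, a contradiction.

**(U) implies (R).** Suppose $0\le w\ne0$ is bounded and $Qw\ge w$. By convexity, $Q(e^tw)\ge e^tw$ for $t\ge0$. Let $u_n=w$ on $E_n$ and $u_n=e\|w\|$ elsewhere. Local comparison gives $e^{tQ_n}u_n\ge e^tw$ on $[0,1]$. We obtain a solution starting at $w$ whose norm at time $1$ is at least $e\|w\|$. The choice $u_n=w$ gives a solution bounded by $\|w\|$. So (U) fails.

**(R) implies (U).** Fix $r>0$. Consider the map sending $w$ to the function equal to $(w+hQ_nw)/(1+h)$ on $E_n$ and to $r$ elsewhere. For small $h$, the proof of Lemma 3 shows that it is a monotone self-map of $[0,r]^E$. By the Knaster–Tarski theorem it has a fixed point $w_n$. Thus
$$Qw_n=w_n\ \text{ on }E_n,\qquad w_n=r\ \text{ off }E_n.$$
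By regularity, each pointwise cluster point of $(w_n)$ solves $Qw=w$. By (R), $w_n\to0$ pointwise.

Suppose $\partial_tv\le Qv$ and $|v|\le re^{-\tau}$ on $[0,\tau]$. Convexity gives $Q(e^{t-\tau}w_n)\le e^{t-\tau}w_n$ on $E_n$. Local comparison yields
$$v(t)\le\max_{E_n}v(0)^++e^{t-\tau}w_n.\tag{6.1}$$
Since $r$ is arbitrary, every bounded subsolution satisfies $v(t)\le\|v(0)\|$.

We now use a standard convexity device from Hamilton–Jacobi theory. Let $v,\tilde v$ be solutions starting at $u$. For $0<\theta<1$ put $z=(v-\theta\tilde v)/(1-\theta)$. Convexity gives $\partial_tz\le Qz$, and $z(0)=u$. Hence $v\le\theta\tilde v+(1-\theta)\|u\|$. Letting $\theta\to1$ and using symmetry gives $v=\tilde v$.

**The semigroup.** By uniqueness, $S(t)u=\lim_ne^{tQ_n}u$ exists pointwise and defines a convex Markov semigroup with pointwise generator $Q$.

Let $g_k\to0$ boundedly and pointwise. For every such sequence, (6.1) gives $\limsup_kS(t)g_k\le0$. By convexity,
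$$\limsup_kS(t)(u+g_k)\le\theta S(t)(u/\theta),$$
and the right side tends to $S(t)u$ as $\theta\uparrow1$. The matching lower bound follows from $2S(t)u\le S(t)(u+g_k)+S(t)(u-g_k)$. So $S(t)$ is regular, and Lemma 4 provides the chain.

Finally, let $\tilde S$ be a convex Markov semigroup with pointwise generator $Q$. Applying (3.1) to $\tilde S(h)-I$ shows that $t\mapsto\tilde S(t)u(x)$ is continuous. Its right derivative $Q\tilde S(t)u(x)$ is continuous by regularity. So the orbits of $\tilde S$ are solutions, and $\tilde S=S$. ∎

## 7. Sharpness

**Reflection occurs.** Take $L=\{u_1\ge u_2\}\subset\mathbb R^2$ and $G=(-1,0)$. Let $\pi=R$ and let $\iota$ be the inclusion. Then
$$S(t)u=(\max(u_1-t,u_2),\,u_2)\qquad(t>0).$$
Staying in state 1 costs one unit per unit time, and one may leave for state 2 instantly. Orbits can have corners at positive times, so Theorem B(3) cannot be improved to differentiability.

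**Convexity cannot be dropped.** Let $\phi:\mathbb R\to\mathbb R$ be nondecreasing and 1-Lipschitz, with $\phi(0)=0$ and no left derivative at $1$. Writing med for the median, define $S(t)u=y(t)\in\mathbb R^3$ by
$$y_3=u_3,\qquad y_1=\operatorname{med}(u_1-t,\,u_3,\,u_1+t),\qquad y_2=\operatorname{med}\big(u_2-t,\,u_3+\phi(y_1-u_3),\,u_2+t\big).$$
Each of $y_1,y_2$ moves at unit speed towards a 1-Lipschitz target determined by the current state, and follows the target after reaching it. Hence $S$ is a continuous semigroup. Its maps are monotone and 1-Lipschitz, and they preserve constants. For $u=(1,\phi(1),0)$ and $t\le1$ we have $y_2(t)=\phi(1-t)$, which has no derivative at $0$.

**Pointwise continuity cannot replace (C), even for a pointwise derivative.** For a pointwise continuous linear chain on a countable set, Kolmogorov [K] proved that $p_{xy}(t)/t$ has a finite limit whenever $x\ne y$. So $S(t)u(x)/t$ converges for every finitely supported $u$ with $u(x)=0$. This fails for sublinear chains.

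Let $E=\{o,+,-\}\cup\{a_n,b_n:n\ge1\}$. On $E\setminus\{o\}$, let $P(t)$ be the linear semigroup in which $\pm$ are absorbing, $a_n$ jumps to $+$ at rate $2\cdot n!$, and $b_n$ jumps to $-$ at rate $n!$. Set $S(t)u=P(t)u$ off $o$, and
$$S(t)u(o)=e^{-t}u(o)+\frac12\int_0^te^{s-t}\sup_n\big(P(s)u(a_n)+P(s)u(b_n)\big)\,ds.$$
This is a pointwise continuous sublinear Markov semigroup. It is regular by dominated convergence, since $e^{-n!s}\to0$ for each $s>0$.

Take $u=1_{\{+\}}-1_{\{-\}}$ and $\psi(x)=e^{-x}-e^{-2x}$, so that $0\le\psi(x)\le\min(x,1/x)$ for $x>0$. Then
$$\frac{S(t)u(o)}t=\frac12\int_0^1e^{-t(1-\theta)}\sup_k\psi(k!\,\theta t)\,d\theta.$$
Along $t=1/n!$ the lower limit is at least $\frac12\int_0^1\psi>0$. Along $t=1/(n!\sqrt n)$ the supremum is at most $\min(1,1/(\theta\sqrt n))$, so the quotient tends to $0$. Hence the derivative does not exist.
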